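\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem,titlesec,hyperref}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\newtheorem{rmk}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\J}{\mathscr{J}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\End}{\mathsf{End}}
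\newcommand{\Sig}{\mathsf{Sig}}
\newcommand{\Lan}{\mathsf{Lan}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ob}{\operatorname{\mathsf{ob}}}
\newcommand{\colim}{\operatorname{\mathsf{colim}}}
\newcommand{\Alg}{\text{-}\mathsf{Alg}}
\newcommand{\CAT}{\text{-}\mathsf{CAT}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\title{\Large\textbf{Presentations and algebraic colimits of monads\\ for unbounded subcategories of arities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright and Parker proved that if a small subcategory of arities $\J\hookrightarrow\C$ is eleutheric and bounded, then $\J$-ary monads are monadic over signatures, have algebraic colimits, and can be specified by presentations. We study the removal of the boundedness hypothesis. In every cocomplete ordinary category, we show that eleuthericity alone yields free monads on signatures, monadicity over signatures, and canonical presentations. All the remaining conclusions follow when $\J$ is closed under binary coproducts and $\C$ has a cogenerating set. If there are no measurable cardinals, these results apply to a subcategory of arities that is not bounded for any choice of factorization systems. Over an arbitrary base of enrichment, we remove the hypotheses of cotensors, properness and cowellpoweredness from the theorem, and we give a counterexample showing that boundedness cannot be removed there.
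\end{abstract}

\section{Introduction}

A monad is usually specified by operations and equations, and a theory of presentations must guarantee that such a specification does define a monad. For finitary monads on $\Set$ this goes back to Lawvere \cite{Law}. Kelly and Power \cite{KP} treated finitary enriched monads on locally finitely presentable categories, and Lack \cite{Lack} proved that these monads are monadic over signatures. Bourke and Garner \cite{BG} obtained corresponding results for every small \emph{subcategory of arities}, i.e.\ every small full dense subcategory, of a locally presentable enriched category.

Lucyshyn-Wright and Parker \cite{LP} took the theory beyond the locally presentable setting. Their main theorem \cite[12.1]{LP}, recalled in \ref{six} and \ref{bounded} below, concerns a small subcategory of arities $\J$ in a cocomplete $\V$-category $\C$, and it has two principal hypotheses. \emph{Eleuthericity} is an exactness condition, which serves to keep the monads under construction $\J$-ary. \emph{Boundedness} is a size condition relative to factorization systems on $\V$ and $\C$, which gives access to the existence theorems of Kelly \cite{Kellytrans}. In addition, $\C$ is assumed to be cotensored and to be either proper or cowellpowered with respect to its factorization system.

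Subsequent work has retained a size condition. The paper \cite{LP2} has the same standing hypotheses as \cite{LP}. In \cite{LP3}, algebraic colimits are derived from the assumption that all pretheories have free algebras. That assumption is verified there for subcategories of arities contained in a bounded and eleutheric one, and for small subcategories of arities in sketchable categories over a locally bounded base. Arkor and McDermott \cite{AM} use a nerve theorem to obtain free algebras for relative monads on locally presentable categories.

The natural strengthening of \cite[12.1]{LP} would assert its conclusions for \emph{every} small eleutheric subcategory of arities in a cocomplete $\V$-category. We show that this is false for general $\V$, but that for $\V=\Set$ eleuthericity itself supplies the size estimates for much of the theorem. Our results are as follows.
\begin{enumerate}[label=(\roman*)]
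\item For any small eleutheric $\J$ in any cocomplete ordinary category, every $\J$-signature has a free $\J$-ary monad with the expected algebras, $\J$-ary monads are monadic over $\J$-signatures, and every $\J$-ary monad has a presentation (\ref{thmsig}).
\item If moreover $\J$ is closed under binary coproducts and $\C$ has a cogenerating set, then all the conclusions of \cite[12.1]{LP} hold (\ref{thmcolim}). The main step is to find a cardinal $\kappa$ such that the functors $\C(J,-)$ preserve colimits of $\kappa$-chains of regular subobjects (\ref{chains}).
\item For arbitrary $\V$, the hypotheses of cotensors, properness and cowellpoweredness may be deleted from \cite[12.1]{LP} (\ref{thmbounded}).
\item For a suitable $\V$ there is a countable eleutheric subcategory of arities for which neither free monads on signatures nor binary coproducts of monads exist in general (\ref{thmcounter}).
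\end{enumerate}

Under Vop\v{e}nka's principle, a cocomplete ordinary category with a small dense subcategory is locally presentable \cite[6.14]{AR}, so that boundedness is automatic. Our proofs of (i) and (ii) use no such axiom. Nor can these results be obtained by first proving boundedness: assuming that there are no measurable cardinals, we construct an unbounded subcategory of arities to which both apply (\ref{thmexample}). We have not determined whether the two additional hypotheses in (ii) are needed.

The paper is organized as follows. After the background in \S\ref{background}, we show in \S\ref{reduction} how the conclusions of \cite[12.1]{LP} follow from the existence of free algebras. We prove (iii) in \S\ref{secbounded}, (i) in \S\ref{secsig}, and (ii) in \S\ref{seccolim}. The unbounded example occupies \S\ref{secexample}, and the enriched counterexample \S\ref{seccounter}. The results are collected in \S\ref{summary}.

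\section{Notation and background}\label{background}

Our notation follows \cite{Kelly,LP}. The base $\V$ is symmetric monoidal closed, with $\V_0$ locally small, complete and cocomplete. A set is \emph{small} if its cardinality is less than a fixed inaccessible cardinal $\Omega$. Outside \S\ref{seccounter}, all cardinals mentioned are small.

Throughout, $\C$ is a cocomplete $\V$-category and $j:\J\hookrightarrow\C$ is a small subcategory of arities. The \emph{nerve} $N:\C\to[\J^\op,\V]$, given by $NX=\C(j-,X)$, is fully faithful and has the left adjoint $(-)*j$. Hence $\C$ is complete, and in particular cotensored.

\begin{para}
Write $\Phi_{\J}$ for the class of weights $NX$ with $X\in\ob\C$. Then $\J$ is \textbf{eleutheric} if each $\C(J,-)$ with $J\in\ob\J$ preserves $\Phi_{\J}$-colimits. A $\V$-endofunctor or $\V$-monad on $\C$ is \textbf{$\J$-ary} if it preserves $\Phi_{\J}$-colimits. The $\J$-ary $\V$-endofunctors are closed under composition and under small pointwise colimits. A \textbf{$\J$-signature} $\Sigma$ is a family $(\Sigma J)_{J\in\ob\J}$ of objects of $\C$. There are forgetful functors
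\[\W:\Mnd_{\J}(\C)\to\End_{\J}(\C),\qquad \U:\Mnd_{\J}(\C)\to\Sig_{\J}(\C).\]
A \textbf{$\Sigma$-algebra} is an algebra for $H_\Sigma=\coprod_J\C(J,-)\otimes\Sigma J$ \cite[7.8]{LP}. We write $U^H$ and $U^\Sigma$ for the forgetful $\V$-functors on $H\Alg$ and $\Sigma\Alg$.

For a small diagram $\MM=(\MM_k)_k$ of $\J$-ary $\V$-monads, $U^\MM:\MM\Alg\to\C$ denotes the limit of the $\MM_k\Alg$ in $\V\CAT/\C$. Its objects are objects $A$ of $\C$ equipped with $\MM_k$-algebra structures $a_k:M_kA\to A$ that are compatible with the morphisms of the diagram. A colimit of $\MM$ is \textbf{algebraic} if the functor $\T\mapsto\T\Alg$ sends it to this limit.

A \textbf{system of $\J$-ary equations} over a $\J$-ary $\V$-monad $\T$ is a pair of signature morphisms $E=(t,u:\Gamma\rightrightarrows\U\T)$. A $\T$-algebra $A$ \textbf{satisfies} $E$ if, for each $J$, the two composites
\begin{equation}\label{sat}
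\C(J,A)\otimes\Gamma J\rightrightarrows\C(J,A)\otimes TJ\longrightarrow TA\longrightarrow A
\end{equation}
agree. These algebras form a full sub-$\V$-category $(\T,E)\Alg$ of $\T\Alg$. The system \textbf{presents} a $\V$-monad $\T/E$ if the latter is an algebraic coequalizer of the induced pair $\bar t,\bar u:\T_\Gamma\rightrightarrows\T$, where $\T_\Gamma$ is the free $\J$-ary $\V$-monad on $\Gamma$. A \textbf{$\J$-presentation} is a signature $\Sigma$ together with a system of equations over $\T_\Sigma$. \qed
\end{para}

\begin{para}\label{six}
We refer to the conclusions of \cite[12.1]{LP} by the labels that they carry there.
\begin{itemize}[leftmargin=3em]
\item[1(a)] $\W$ is monadic. For each $\J$-ary $H$ there is a $\J$-ary $\V$-monad $\T_H$ with $\T_H\Alg\cong H\Alg$ over $\C$.
\item[1(b)] The forgetful functor $\Mnd(\C)\to\Sig_{\J}(\C)$ has a left adjoint, and each $U^\Sigma$ is strictly monadic.
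\item[1(c)] Every small diagram in $\Mnd_{\J}(\C)$ has an algebraic colimit.
\item[2(a)] $\U$ is monadic. For each $\Sigma$ there is a $\J$-ary $\V$-monad $\T_\Sigma$ with $\T_\Sigma\Alg\cong\Sigma\Alg$ over $\C$.
\item[2(b)] Each $\J$-ary $\V$-monad is presented by a canonical $\J$-presentation.
\item[2(c)] Each system of $\J$-ary equations $(\T,E)$, and so each $\J$-presentation, presents a $\J$-ary $\V$-monad $\T/E$, and $(\T/E)\Alg\cong(\T,E)\Alg$ over $\C$. \qed
\end{itemize}
\end{para}

\begin{para}\label{bounded}
A \textbf{closed factegory} is a base $\V$ with an enriched factorization system $(\E,\M)$. Then $\C$ is a \textbf{cocomplete $\V$-factegory} if it has an enriched factorization system, also written $(\E,\M)$, such that each $\C(X,-)$ preserves $\M$-morphisms and all cointersections of $\E$-morphisms exist, including large ones. The $\E$-morphisms of $\C$ are then epimorphisms \cite[1.3]{Kellytrans}.

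A cocone is \textbf{$\E$-tight} if the morphism that it induces out of the colimit lies in $\E$. For a regular cardinal $\alpha$, a $\V$-functor is \textbf{$\alpha$-bounded} if it sends $\E$-tight cocones of $\M$-morphisms on small $\alpha$-filtered diagrams to $\E$-tight cocones. Finally, $\J$ is \textbf{bounded} if, for some $\alpha$, all the $\C(J,-)$ are $\alpha$-bounded. In that case every $\J$-ary $\V$-endofunctor is $\alpha$-bounded \cite[6.2.3]{LP}.

Theorem \cite[12.1]{LP} assumes that $\C$ is a cotensored cocomplete $\V$-factegory that is proper or $\E$-cowellpowered. It gives 1(a)--(c) for bounded $\J$, and 2(a)--(c) for bounded eleutheric $\J$. \qed
\end{para}

\begin{para}\label{facts}
We use the following results of \cite{LP}, none of which involves boundedness.
\begin{enumerate}[label=(\arabic*)]
\item If $\J$ is eleutheric, the $\J$-ary $\V$-endofunctors are exactly the left Kan extensions along $j$ \cite[4.2]{LP}. So a morphism between them is invertible as soon as it is invertible on $\J$.
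\item $U^H$ and $U^\MM$ create limits \cite[5.7, 9.1.5]{LP}. As this includes cotensors, each has a left adjoint as soon as its underlying ordinary functor does \cite[4.85]{Kelly}.
\item If $H$ is $\J$-ary and $U^H$ has a left adjoint, then the induced $\V$-monad $\T_H$ is $\J$-ary and is the free $\V$-monad on $H$. Restriction along $H\to T_H$ is an isomorphism $\T_H\Alg\cong H\Alg$ \cite[5.12, 5.13, 6.2.4]{LP}.
\item $H_\Sigma$ is the free $\V$-endofunctor on $\Sigma$, and it is $\J$-ary if $\J$ is eleutheric \cite[7.5, 7.6]{LP}.
\item If $U^\MM$ has a left adjoint, then $\MM$ has a $\J$-ary algebraic colimit. This is \cite[9.3.7]{LP}, applied with the trivial factorization systems $(\mathsf{Iso},\mathsf{All})$.
\item Given $\V$-monad morphisms $f,g:\mathbb S\rightrightarrows\T$, the equalizer in $\V\CAT/\C$ of the induced pair $\T\Alg\rightrightarrows\mathbb S\Alg$ is the full sub-$\V$-category on those $(A,a)$ with $af_A=ag_A$ \cite[10.2.12]{LP}. \qed
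\end{enumerate}
\end{para}

\section{From free algebras to presentations}\label{reduction}

In \cite{LP}, the monadicity of $\U$ is deduced from the existence of a left adjoint to $\W$, and 2(b) is deduced using 1(c). Neither will be available in \S\ref{secsig}, so we argue directly, adapting the method of Lack \cite{Lack}.

\begin{lem}\label{split}
Let $\J$ be eleutheric, and let $f,g:\mathbb S\rightrightarrows\T$ be a reflexive pair in $\Mnd_{\J}(\C)$ whose image under $\U$ has a split coequalizer. Then $f,g$ have a coequalizer that is formed pointwise and is algebraic.
\end{lem}

\begin{proof}
Let $q:T\to Q$ be the pointwise coequalizer, which is $\J$-ary. It is preserved by precomposition with any $\J$-ary $H$. It is split at each object of $\J$, so by \ref{facts}(1) it is also preserved by postcomposition with $H$. Since the pair is reflexive, $SS\rightrightarrows TT\to QQ$ is therefore a pointwise coequalizer, and $qqq$ is a pointwise epimorphism. Thus $Q$ has a unique $\V$-monad structure $\mathbb Q$ making $q$ a monad morphism, and $q$ is a coequalizer of $f,g$ in $\Mnd_{\J}(\C)$.

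If $(A,a)$ is a $\T$-algebra with $af_A=ag_A$, then $a=bq_A$ for a unique $b$. This $b$ is a $\mathbb Q$-algebra structure because $(qq)_A$ is an epimorphism. Moreover $\mathbb Q\Alg\to\T\Alg$ is fully faithful, since each $\C(q_A,B)$ is a monomorphism. So the coequalizer is algebraic by \ref{facts}(6).
\end{proof}

\begin{prop}\label{reduce}
Let $\J$ be eleutheric.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If the ordinary functor $U^\Sigma_0$ has a left adjoint for every $\Sigma$, then \textnormal{1(b), 2(a)} and \textnormal{2(b)} hold.
\item If $U^H_0$ and $U^\MM_0$ have left adjoints for every $\J$-ary $H$ and every small diagram $\MM$ in $\Mnd_{\J}(\C)$, then all six statements of \ref{six} hold.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \ref{facts}(2)--(4), each $\Sigma$ has a free $\V$-monad $\T_\Sigma$, which is $\J$-ary and has the required algebras. This gives 1(b) and a left adjoint $\mathcal F$ to $\U$. The functor $\U$ is conservative by \ref{facts}(1), so it is monadic by \ref{split} and Beck's theorem for reflexive pairs. Each $\T$ is then the coequalizer of the canonical pair $\mathcal F\U\mathcal F\U\T\rightrightarrows\mathcal F\U\T$. This pair is reflexive and $\U$-split, so its coequalizer is algebraic by \ref{split}. Its transpose under $\mathcal F\dashv\U$ is thus a $\J$-presentation of $\T$.

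(2) Part (1) applies, since each $H_\Sigma$ is $\J$-ary. By \ref{facts}(3), the conservative functor $\W$ has a left adjoint with the required algebras. Every $\W$-split pair is $\U$-split, so \ref{split} gives 1(a). Statement 1(c) follows from \ref{facts}(5).

For 2(c), the algebraic coequalizer $\T/E$ exists by 1(c). By \ref{facts}(6), its algebras are the $\T$-algebras $(A,a)$ on which the $\T_\Gamma$-algebra structures $a\bar t_A$ and $a\bar u_A$ agree. Under $\T_\Gamma\Alg\cong\Gamma\Alg$, these two structures correspond to the two composites \eqref{sat}.
\end{proof}

\section{Algebraic colimits for bounded subcategories of arities}\label{secbounded}

Properness or cowellpoweredness enters \cite{LP} through \cite[27.1]{Kellytrans}. We avoid that theorem by working in a category of cones, where any parallel pair may be coequalized without loss. The use of maximal $\E$-quotients follows Kelly \cite{Kellytrans}.

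\begin{theo}\label{thmbounded}
Let $\V$ be a closed factegory, $\C$ a cocomplete $\V$-factegory, and $\J$ bounded. Then \textnormal{1(a)--(c)} hold. If $\J$ is also eleutheric, then \textnormal{2(a)--(c)} hold.
\end{theo}

\begin{proof}
Since $\C$ is cotensored, 1(a) and 1(b) hold by \cite[6.2.5, 6.2.6, 7.10]{LP}, which assume neither properness nor cowellpoweredness. By \ref{facts}(2),(5) and \ref{reduce}, it remains to show that each $U=U^\MM_0$ has a left adjoint. Fix $X\in\ob\C$. The comma category $X\downarrow U$ is locally small and complete, so it suffices to find a weakly initial object in it.

\emph{The category of cones.} Let $\D$ be the category of cones over the projection $X\downarrow U\to\C_0$. An object of $\D$ is thus an object $Y$ of $\C$ with morphisms $\pi_f:Y\to UA$, natural in $f:X\to UA$. The forgetful functor $\D\to\C_0$ creates colimits, and $X$ is a cone with $\pi_f=f$. Each $\MM_k$ lifts to a monad on $\D$, the cone on $M_kY$ being $(a_k\circ M_k\pi_f)_f$, and the morphisms of the diagram $\MM$ lift as well. An algebra in $\D$ for this lifted diagram is an $\MM$-algebra $Y$ for which all the $\pi_f$ are homomorphisms. Any $\D$-morphism from $X$ to such an algebra is therefore a weakly initial object of $X\downarrow U$.

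Call $Y\in\ob\D$ \emph{reduced} if every $\D$-morphism out of $Y$ that lies in $\E$ is invertible. The cointersection of all the $\D$-morphisms in $\E$ with a given domain $Y$ is an $\E$-morphism $Y\to Y^{\mathrm r}$. Its codomain is reduced, because $\E$ is closed under composition and consists of epimorphisms. Every $\D$-morphism with reduced domain lies in $\M$, since its $(\E,\M)$-factorization lifts to $\D$.

\emph{Construction of an algebra.} Choose $\alpha$ so that all $\J$-ary $\V$-endofunctors are $\alpha$-bounded. Let $\mathcal G$ be the small set consisting of the $\J$-ary endofunctors $1$, $M_k$ and $M_kM_k$. We define a chain $(Y_\beta)_{\beta\leq\alpha}$ of reduced objects of $\D$. Put $Y_0=X^{\mathrm r}$, and put $Y_\beta=(\colim_{\gamma<\beta}Y_\gamma)^{\mathrm r}$ for limit $\beta$. Given $Y_\beta$, form
\[Z_\beta=Y_\beta+\coprod_kM_kY_\beta.\]
Take the joint coequalizer of all pairs of $\D$-morphisms $GY_\gamma\rightrightarrows Z_\beta$ with $G\in\mathcal G$ and $\gamma\leq\beta$, and let $Y_{\beta+1}$ be its reduction.

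Write $Y=Y_\alpha$, let $i_\beta:Y_\beta\to Y$ and $c_k^\beta:M_kY_\beta\to Y_{\beta+1}$ be the evident morphisms, and put $b_k^\beta=i_{\beta+1}c_k^\beta$. The cocone $(i_\beta)_{\beta<\alpha}$ is $\E$-tight and consists of $\M$-morphisms. Hence $\colim_\beta GY_\beta\to GY$ lies in $\E$ for each $G\in\mathcal G$.

By construction the $b_k^\beta$ form a cocone, so they induce a morphism $\colim_\beta M_kY_\beta\to Y$. The pushout along it of $\colim_\beta M_kY_\beta\to M_kY$ is an $\E$-morphism in $\D$ out of the reduced object $Y$, so it is invertible. We obtain a $\D$-morphism $b_k:M_kY\to Y$ with $b_k\circ M_ki_\beta=b_k^\beta$. The coequalizers above also ensure that
\[b_k^\beta\circ\eta=i_\beta,\qquad b_k^{\beta+1}\circ M_kc_k^\beta=b_k^\beta\circ\mu,\qquad b_{k'}^\beta\circ\MM_v=b_k^\beta\quad(v:k\to k').\]
These are the unit, associativity and compatibility laws for $(b_k)_k$, precomposed with $i_\beta$, $M_kM_ki_\beta$ and $M_ki_\beta$ respectively. Each of these three families is jointly epimorphic, so the laws hold. Thus $X\to Y_0\to Y$ is the required morphism.
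\end{proof}

\section{Free $\J$-ary monads on $\J$-signatures in ordinary categories}\label{secsig}

In this section and the next, $\V=\Set$ and $\J$ is eleutheric. The letters $J$ and $K$, with or without subscripts, denote objects of $\J$.

\begin{para}\label{setfacts}
Let $G$ be a $\J$-ary endofunctor. Then $GX\cong NX*Gj$, and $N$ preserves this colimit. Consequently:
\begin{enumerate}[label=(\arabic*)]
\item every morphism $K\to GX$ factors through $Gw$ for some $w:J\to X$;
\item $G$ preserves every small colimit that $N$ preserves.
\end{enumerate}
Write $\|X\|$ for the cardinality of $\coprod_J\C(J,X)$. Since $N$ is fully faithful, a class of objects is essentially small if and only if $\|X\|$ is bounded on it. In particular, $\C$ is wellpowered.

If $\C$ is a preorder then it is essentially small, and all the solution set conditions below hold trivially. Otherwise, by density, some $\C(K_0,Y)$ has at least two elements. Passing to powers of $Y$, we see that the sets $\C(K_0,Y)$ then have arbitrarily large cardinality. \qed
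\end{para}

Fix a signature $\Sigma$ and an object $X$. For a family of sets $S=(S_J)_{J\in\ob\J}$, put
\[E(S)=X+\coprod_JS_J\cdot\Sigma J.\]
Let $\mu$ be an infinite cardinal at least as large as the number of morphisms of $\J$. The next lemma shows that the arities satisfy an infinitary form of Lawvere's abstract finiteness \cite{Law}.

\begin{lem}\label{support}
Suppose that $\C$ is not a preorder. Every morphism $z:K\to E(S)$ factors through $E(S')\to E(S)$ for some subfamily $S'\subseteq S$ having at most $\mu$ elements in total.
\end{lem}

\begin{proof}
Let $Z$ be the coproduct of $X$ and of those $\Sigma J$ with $S_J\neq\varnothing$. Choose $Y$ so that $P=\C(K_0,Y)$ is nonempty and admits a surjection $r_J:P\to S_J$ onto each nonempty $S_J$. These surjections and the codiagonal $P\cdot X\to X$ induce a morphism $r:P\cdot Z\to E(S)$, which has a section $s$.

The endofunctor $\C(K_0,-)\cdot Z$ is $\J$-ary. By \ref{setfacts}(1), $sz$ factors through $\C(K_0,w)\cdot Z$ for some $w:J\to Y$, and hence through $P'\cdot Z$ for a subset $P'\subseteq P$ with $|P'|\leq\mu$. So $z=rsz$ factors through $E(S')$, where $S'$ consists of the sets $r_J(P')$.
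\end{proof}

\begin{theo}\label{thmsig}
Let $\J$ be a small eleutheric subcategory of arities in a cocomplete ordinary category $\C$. Then \textnormal{1(b), 2(a)} and \textnormal{2(b)} hold. In particular, $\U:\Mnd_{\J}(\C)\to\Sig_{\J}(\C)$ is monadic.
\end{theo}

\begin{proof}
By \ref{reduce}(1) and the adjoint functor theorem, it suffices to verify the solution set condition for $U^\Sigma$ at $X$. We may assume that $\C$ is not a preorder.

Let $A$ be a $\Sigma$-algebra and $f:X\to A$ a morphism. The structure of $A$ assigns a morphism $\Sigma J\to A$ to each element of $\C(J,A)$. Together with $f$, this defines $e_S:E(S)\to A$ for each family of subsets $S_J\subseteq\C(J,A)$. Define an increasing chain of such families $S^i$, for $i\leq\mu^+$, by
\[S^i_J=\{\,e_{S^k}\circ z\mid k<i,\ z:J\to E(S^k)\,\}.\]
By induction, the cardinality of $S^i$ has a bound that is independent of $A$ and $f$.

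Put $S=S^{\mu^+}$ and $B=E(S)$. By \ref{support}, each $z:J\to B$ factors through $E(S^k)$ for some $k<\mu^+$, so that $e_Sz\in S_J$. The functions $z\mapsto e_Sz$ therefore define a $\Sigma$-algebra structure
\[\C(J,B)\cdot\Sigma J\longrightarrow S_J\cdot\Sigma J\longrightarrow B.\]
With this structure $e_S:B\to A$ is a homomorphism, and $f$ factors through it. The objects $B$ that arise form an essentially small class, so we have a solution set.
\end{proof}

\begin{rmk}
Eleuthericity is essential here. If there are no measurable cardinals, the countable sets are dense in $\Set^\op$ \cite{Isbell1}. The double power set functor is then of the form $H_\Sigma$ on $\Set^\op$. It has no fixed point, and hence no initial algebra. \qed
\end{rmk}

\section{Algebraic colimits of $\J$-ary monads on ordinary categories}\label{seccolim}

The algebra $B$ in the proof of \ref{thmsig} need not inherit the equations satisfied by $A$. To treat equations we need small subalgebras, which we build from the dominions of Isbell \cite{Isbell2}.

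\begin{defn}
The \textbf{dominion} of $f:W\to A$ is the equalizer of its cokernel pair. It is the least regular subobject of $A$ through which $f$ factors, and a morphism $z$ factors through it if and only if $uf=vf$ implies $uz=vz$. We say that $\C$ \textbf{has small dominions} if, for each $W$, the dominions of all morphisms out of $W$ form an essentially small class of objects. \qed
\end{defn}

\begin{lem}\label{cogen}
If $\C$ has a small cogenerating set, then it has small dominions.
\end{lem}

\begin{proof}
Let $D\rightarrowtail A$ be the dominion of $f:W\to A$. For each $Q$ in the cogenerating set, let $S_Q\subseteq\C(W,Q)$ consist of the morphisms that extend along $f$. The restriction to $D$ of a morphism $u:A\to Q$ depends only on $uf$, so these restrictions define a monomorphism $D\to\prod_QQ^{S_Q}$. For fixed $W$ there is only a small set of such products, and $\C$ is wellpowered.
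\end{proof}

\begin{prop}\label{key}
Suppose that $\J$ is closed under binary coproducts and that $\C$ is not a preorder. Then there is an infinite cardinal $\kappa$ with the following property: for every chain $(B_i)_{i<\kappa}$ in $\C$ with colimit $B$, each morphism $z:K\to B$ factors through the dominion of some $B_k\to B$.
\end{prop}

\begin{proof}
Say that a family of morphisms $K_k\to Y$ is \emph{covered} if all its members factor through a single morphism $w:J\to Y$. Nonempty finite families are covered, by the hypothesis on $\J$. A family with more than $\mu$ distinct members is not, and such families exist by \ref{setfacts}. So the least nonzero cardinal $\kappa$ that indexes an uncovered family $(K_k\to Y)_{k<\kappa}$, for some $Y$, is infinite.

Fix such a family. For $i\leq\kappa$ put $X_i=\coprod_{k<i}K_k$, with coprojections $\iota_k$. The coprojections of $X_\kappa$ are not covered, since otherwise the given family would be. For $0<i<\kappa$ the coprojections of $X_i$ are covered, by the minimality of $\kappa$, so $X_i$ is a retract of an object of $\J$.

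Now let $(B_i)_{i<\kappa}$ be a chain with colimit $B$. For $k<\kappa$ and $Y\in\ob\C$, let $G_kY$ be the wide pushout of copies of $B_k\to B$ indexed by the set $\C(K_k,Y)$. Write $\langle x\rangle:B\to G_kY$ for the copy indexed by $x$. This is functorial in $Y$. Put
\[G=\prod_{k<\kappa}G_k,\qquad G'=\Lan_j(Gj).\]
The counit $\varepsilon:G'\to G$ is invertible on $\J$, and so at each $X_i$ with $0<i<\kappa$.

For such $i$, define $\beta_i:B_i\to GX_i$ by letting its $k$th component be
\[B_i\to B\xrightarrow{\langle\iota_k\rangle}G_kX_i\quad\text{if }k<i,\qquad\qquad B_i\to B_k\to G_kX_i\quad\text{if }k\geq i.\]
All the copies of $B$ in $G_kY$ agree on $B_k$, so the $\beta_i$ are natural in $i$. Hence the composites
\[B_i\xrightarrow{\beta_i}GX_i\xrightarrow{\varepsilon^{-1}}G'X_i\longrightarrow G'X_\kappa\]
induce a morphism $\beta:B\to G'X_\kappa$, and the $k$th component of $\varepsilon\beta$ is $\langle\iota_k\rangle$.

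The endofunctor $G'$ is $\J$-ary, so by \ref{setfacts}(1) $\beta z$ factors through $G'w$ for some $w:J\to X_\kappa$. Thus $\langle\iota_k\rangle z$ factors through $G_kw$ for every $k$. Choose $k$ such that $\iota_k$ does not factor through $w$.

Let $u,v:B\rightrightarrows Q$ agree on $B_k$. Consider the two morphisms $G_kX_\kappa\rightrightarrows Q$ of which the first is $u$ on every copy of $B$, while the second is $v$ on the copy indexed by $\iota_k$ and $u$ on all others. By the choice of $k$, they agree after composition with $G_kw$. They therefore agree on $\langle\iota_k\rangle z$, which means that $uz=vz$.
\end{proof}

\begin{cor}\label{chains}
In the situation of \ref{key}, let $(B_i)_{i<\kappa}$ be an increasing chain of regular subobjects of an object $A$. Then $N$ preserves its colimit $B$, and the induced morphism $m:B\to A$ is a monomorphism.
\end{cor}

\begin{proof}
The colimit of the presheaves $NB_i$ is their union $P\subseteq NA$. Let $c:P\to NB$ be the comparison morphism. For each $z:K\to B$, \ref{key} shows that $mz$ factors through the dominion of some $B_k\to A$, and this dominion is $B_k$ itself. So $Nm$ corestricts to a morphism $r:NB\to P$, and $rc=1$. The endomorphism $cr$ is the nerve of an endomorphism of $B$ that commutes with the colimit cocone, so $cr=1$ as well.
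\end{proof}

\begin{theo}\label{thmcolim}
Let $\J$ be a small eleutheric subcategory of arities, closed under binary coproducts, in a cocomplete ordinary category $\C$. If $\C$ has small dominions, and in particular if $\C$ has a small cogenerating set, then all six statements of \ref{six} hold.
\end{theo}

\begin{proof}
By \ref{reduce}(2), it suffices to verify the solution set condition for each $U^H$ and each $U^\MM$. We may assume that $\C$ is not a preorder. Let $\kappa$ be as in \ref{key}.

Let $H$ be $\J$-ary, $(A,a)$ an $H$-algebra, and $f:X\to A$ a morphism. For $i<\kappa$, recursively let $B_i\rightarrowtail A$ be the dominion of the morphism
\[X+\coprod_{k<i}HB_k\longrightarrow A\]
induced by $f$ and $a$. This is an increasing chain of regular subobjects. Since $\C$ has small dominions, induction shows that $\|B_i\|$ has a bound depending only on $H$, $X$ and $i$.

By \ref{chains}, the colimit $B$ of this chain is a subobject of $A$ with $\|B\|\leq\sum_i\|B_i\|$. By \ref{chains} and \ref{setfacts}(2), $HB\cong\colim_iHB_i$. Each $HB_i\to HA\to A$ factors through $B_{i+1}$, so $B$ is a subalgebra of $A$, and $f$ factors through it. This provides a solution set for $U^H$.

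Given $\MM$, take $H=\coprod_kM_k$. Then $\MM\Alg$ is a full subcategory of $H\Alg$ that is closed under subalgebras, so the same construction provides a solution set for $U^\MM$.
\end{proof}

\section{An unbounded eleutheric subcategory of arities}\label{secexample}

In this section we assume that there are no measurable cardinals, and we construct an example to which \ref{thmsig} and \ref{thmcolim} apply but \cite[12.1]{LP} does not. The main tool is a version of Chase's lemma \cite{Chase} for functors that need not be additive. It is phrased using second differences, as in the cross-effects of Eilenberg and Mac Lane \cite{EML}.

\begin{para}\label{modules}
Let $R=\mathbb Z_{(p)}$ for a prime $p$, and let $\cc=2^{\aleph_0}$. An $R$-module is \textbf{separable} if each finite subset lies in a finitely generated free direct summand. We use the following standard facts, for which see \cite[Chapters III and IV]{EM}.

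The separable modules are, up to isomorphism, the pure submodules of powers of $R$. They are thus closed under limits, and their elements are separated by functionals, i.e.\ homomorphisms to $R$. A pure submodule of finite rank in a separable module is a finitely generated free summand; we call it a \emph{finite summand}. By the theorem of \L o\'s, every functional on a power of $R$ is a finite linear combination of coordinate projections.

For a regular cardinal $\lambda>\cc$, let $R^{<\lambda}=\bigcup_{\gamma<\lambda}R^\gamma$ be the submodule of $R^\lambda$ consisting of the elements with bounded support. Countable subsets of $\lambda$ are bounded, so every functional on $R^{<\lambda}$ also has finite support. Write $R^{<\lambda}_\gamma$ for the summand of $R^{<\lambda}$ consisting of the elements that vanish below $\gamma$. \qed
\end{para}

\begin{defn}
Let $\C$ be the category of those separable modules $X$ such that, for every regular $\lambda>\cc$, each homomorphism $R^{<\lambda}\to X$ extends to $R^\lambda$. By \ref{modules}, these extensions are unique and $R\in\ob\C$. Let $\J\subseteq\C$ consist of the modules $R^n$ with $n\in\mathbb N$. We regard $\C$ and $\J$ as ordinary categories. \qed
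\end{defn}

\begin{para}\label{shears}
Let $H$ be any functor from $\J$ to separable modules. Extend it to all separable $Y$ by putting $HY=\colim_{J\to Y}HJ$, the colimit being taken in the category of all modules. The finite summands $K$ of $Y$ are final in this diagram, and each $HK\to HY$ is a split monomorphism. So $HY$ is the directed union of its summands $HK$, and it is separable.

Let $t,t'$ be the standard basis of $R^2$. For functionals $\ell,\ell'$ on $Y$, let $\sigma_\ell$ and $\sigma'_{\ell'}$ be the automorphisms of $Y\oplus R^2$ that fix $R^2$ and send $y\in Y$ to $y+\ell(y)t$ and $y+\ell'(y)t'$ respectively. We obtain commuting endomorphisms
\[\Delta_\ell=H\sigma_\ell-1,\qquad\Delta'_{\ell'}=H\sigma'_{\ell'}-1\]
of $H(Y\oplus R^2)$, a module that contains $HY$ as a summand. If $h\in HK$, then $\Delta_\ell\Delta'_{\ell'}h$ depends only on the restrictions of $\ell$ and $\ell'$ to $K$, and it vanishes if either restriction is zero.

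Given a finite summand $F$ of $Y$, call $h\in HY$ \textbf{$F$-affine} if $\Delta_\ell\Delta'_{\ell'}h=0$ whenever $\ell$ and $\ell'$ both vanish on $F$. This property persists when $F$ is enlarged. \qed
\end{para}

\begin{lem}\label{affine}
Write $Y=F\oplus Y'$, and let $D$ be the kernel of
\[H(1\oplus(\iota_1+\iota_2))-H(1\oplus\iota_1)-H(1\oplus\iota_2):H(F\oplus R)\longrightarrow H(F\oplus R^2).\]
There is an injective homomorphism $HF\oplus(Y'\otimes D)\to HY$ whose image contains all $F$-affine elements.
\end{lem}

\begin{proof}
Regard $y\in Y'$ as a homomorphism $R\to Y'$. For $d\in D$, the element $H(1\oplus y)d$ is additive in $y$ and in $d$, and hence $R$-bilinear. Together with the inclusion of $HF$, this defines the homomorphism. An element of its domain has the form $g+\sum_kv_k\otimes d_k$, where $(v_k)$ is a basis of a finite summand $L$ of $Y'$. Extend the dual basis $(v_k^*)$ to $Y'$. Applying $H(1\oplus0)$ and $H(1\oplus v_k^*)$ to the image of this element recovers $g$ and $g+d_k$. This proves injectivity.

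Now let $h\in H(F\oplus L)$ be $F$-affine. For a separable $Z$ and $c:L\to Z$, put $f(c)=H(1\oplus c)h$. Let $a=\ell(-)z$ and $b=\ell'(-)z'$, where $\ell,\ell'$ are functionals on $L$ and $z,z'\in Z$. Applying $H(1\oplus[c,z,z'])$ to the equation $\Delta_\ell\Delta'_{\ell'}h=0$ gives
\[f(c+a+b)-f(c+a)-f(c+b)+f(c)=0.\]
Homomorphisms of the form $\ell(-)z$ generate $\mathrm{Hom}(L,Z)$, so $c\mapsto f(c)-f(0)$ is additive. Hence $d_k=f(v_k^*)-f(0)$ lies in $D$, and $h=f(1_L)=f(0)+\sum_kH(1\oplus v_k)d_k$ with $f(0)\in HF$.
\end{proof}

\begin{lem}\label{chase}
Let $H$ and $Y$ be as in \ref{shears}, let $\lambda>\cc$ be regular, and let $\varphi:R^{<\lambda}\to HY$ be a homomorphism. There are a finite summand $F$ of $Y$ and an ordinal $\gamma<\lambda$ such that $\varphi(R^{<\lambda}_\gamma)$ consists of $F$-affine elements.
\end{lem}

\begin{proof}
Suppose not. Take an elementary submodel $\fM$ of a sufficiently large rank of the cumulative hierarchy, such that $\fM$ contains $H,Y,\lambda,\varphi$, has cardinality $\cc$, and is closed under countable sequences. Then $\delta=\sup(\fM\cap\lambda)$ is less than $\lambda$, and $Y_0=Y\cap\fM$ is a pure submodule of $Y$.

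\emph{Step 1: there is $b\in R^{<\lambda}_\delta$ such that $\varphi(b)$ is not $F$-affine for any finite summand $F\subseteq Y_0$.} Call a functional on $R^{<\lambda}$ a \emph{test for $F$} if it has the form $\psi\Delta_\ell\Delta'_{\ell'}\varphi$, where $\ell,\ell'$ vanish on $F$ and $\psi$ is a functional on $H(Y\oplus R^2)$. Each test has finite support. By our supposition, the union of the supports of the tests for any given $F$ is unbounded in $\lambda$.

List the finite summands contained in $Y_0$ as $(F_\xi)_{\xi<\cc}$. Recursively choose a test $\tau_\xi$ for $F_\xi$ and an index $i_\xi\geq\delta$ in its support, with $i_\xi$ above the supports of all earlier tests. For $b$ supported on these indices, $\tau_\xi(b)$ depends only on the coordinates $b(i_\zeta)$ with $\zeta\leq\xi$. So we can choose $b(i_\xi)\in\{0,1\}$ recursively to ensure that $\tau_\xi(b)\neq0$ for all $\xi$.

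\emph{Step 2: there are finite summands $F\subseteq Y_0$ and $L$ such that $\varphi(b)\in H(F\oplus L)$ and the sum $Y_0\oplus L$ is direct and pure in $Y$.} Let $\varphi(b)\in HK$, and let $Y_1$ be the pure closure of $Y_0+K$ in $Y$. The torsion-free module $Y_1/Y_0$ has finite rank, so $Y_1=Y_0+Y_2$ for a countable submodule $Y_2$.

The model $\fM$ contains an isomorphic copy of the pair $Y_0\cap Y_2\subseteq Y_2$, together with the embedding of the first of these modules into $Y$. That embedding extends to the second module, so by elementarity it has an extension belonging to $\fM$. We obtain a homomorphism $Y_2\to Y_0$ fixing $Y_0\cap Y_2$, and hence a retraction $\rho:Y_1\to Y_0$. Take $L=\ker\rho$, and let $F$ be the pure closure of $\rho(K)$.

\emph{Step 3: a contradiction.} We have $F\in\fM$. Choose $b_n\in R^{<\lambda}$ and finite summands $L_n$ in $\fM$, for $n\in\mathbb N$, such that:
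\begin{itemize}
\item the support of $b_n$ lies above the supports of $b_0,\dots,b_{n-1}$;
\item the sum $F\oplus L_0\oplus\dots\oplus L_n$ is direct and pure;
\item $\varphi(b_n)$ lies in $H(F\oplus L_n)$ and is not $F$-affine.
\end{itemize}
This is possible by elementarity, since at each stage the pair $(b,L)$ has these properties. Put $x=\sum_np^nb_n\in R^{<\lambda}$, and let $\varphi(x)\in HK'$ for a finite summand $K'\supseteq F$.

The images of the $L_n$ in $Y/pY$ are independent, so one of them meets the finite-dimensional image of $K'$ trivially. For this $n$ the sum $K'\oplus L_n$ is direct and pure. Choose $\ell,\ell'$ vanishing on $F$ with
\[h:=\Delta_\ell\Delta'_{\ell'}\varphi(b_n)\neq0.\]
Let $k>n$. Without changing $\ell$ or $\ell'$ on $F\oplus L_n$, and so without changing $h$, we may arrange that $\ell$ vanishes on $K'$ and that $\ell'$ vanishes on $L_m$ for all $m<k$ other than $n$. Since $x\equiv\sum_{m<k}p^mb_m$ modulo $p^kR^{<\lambda}$, we obtain
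\[0=\Delta_\ell\Delta'_{\ell'}\varphi(x)\equiv p^nh\pmod{p^k}.\]
This holds for all $k>n$, which is impossible for a nonzero element $h$ of a separable module.
\end{proof}

\begin{theo}\label{thmexample}
Assume that there are no measurable cardinals. The category $\C$ is cocomplete and has a cogenerator, and $\J\hookrightarrow\C$ is an eleutheric subcategory of arities closed under finite coproducts. There are no structures of closed factegory on $\Set$ and of cocomplete $\Set$-factegory on $\C$ for which $\J$ is bounded.
\end{theo}

\begin{proof}
\emph{Cocompleteness.} The category $\C$ is closed under limits of modules and is cogenerated by $R$. Given a module $W$ and a homomorphism $f:W\to X$ with $X$ in $\C$, let $X_f$ be the common kernel of the functionals on $X$ that vanish on $f(W)$. Then $X_f$ lies in $\C$ and contains $f(W)$. As in \ref{cogen}, it embeds into $R^S$ for some $S\subseteq\mathrm{Hom}(W,R)$. By the adjoint functor theorem, $\C$ is reflective in the category of modules, and so it is cocomplete. Also $\J$ is dense in the category of modules, and so in $\C$.

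\emph{Eleuthericity.} Let $H:\J\to\C$ be a functor and $Y\in\ob\C$. The functors $\mathrm{Hom}(R^n,-)$ preserve the directed union $HY$ of \ref{shears}, so it suffices to prove that $HY$ lies in $\C$. Let $\varphi:R^{<\lambda}\to HY$. As $R^{<\lambda}=R^\gamma\oplus R^{<\lambda}_\gamma$, it is enough to show that, for some $\gamma$, the restriction of $\varphi$ to $R^{<\lambda}_\gamma$ factors through an object of $\C$.

By \ref{chase} and \ref{affine}, some such restriction factors through $HF\oplus(Y'\otimes D)$. Here $HF$, $Y'$ and $D$ lie in $\C$. Extend the second component by zero on $R^\gamma$, obtaining
\[\varphi':R^{<\lambda}\longrightarrow Y'\otimes D\subseteq Z\otimes Z,\qquad Z=Y'\oplus D.\]
Apply \ref{chase} to $\varphi'$ and the functor $K\mapsto K\otimes K$. We obtain $\gamma'\geq\gamma$ and decompositions $Y'=F'\oplus Y''$ and $D=D'\oplus D''$, with $F'$ and $D'$ finite summands, such that $\varphi'(R^{<\lambda}_{\gamma'})$ consists of $(F'\oplus D')$-affine elements.

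For this functor, the coefficient of $t\otimes t'$ in $\Delta_\ell\Delta'_{\ell'}h$ is $(\ell\otimes\ell')(h)$. So these affine elements have zero component in $Y''\otimes D''$, and
\[\varphi'(R^{<\lambda}_{\gamma'})\subseteq(F'\otimes D)\oplus(Y''\otimes D').\]
The right side is a finite direct sum of copies of $D$ and $Y''$, so it lies in $\C$, as required.

\emph{Unboundedness.} Suppose that $\C(R,-)$ is $\alpha$-bounded for structures as in the statement, and take a regular $\lambda>\max(\alpha,\cc)$. The $\E$-morphisms of $\C$ are epimorphisms, so all split monomorphisms of $\C$ lie in $\M$. By the definition of $\C$, the split monomorphisms $R^\gamma\to R^\lambda$ with $\gamma<\lambda$ form a colimit cocone in $\C$. Boundedness then implies that the inclusion of sets $R^{<\lambda}\subseteq R^\lambda$ lies in $\E$.

On the other hand, the inclusion of sets $\{0\}\subseteq R$ lies in $\M$, being the image of a split monomorphism under $\C(R,-)$. The characteristic function of $R^\lambda\setminus R^{<\lambda}$ shows that these two inclusions are not orthogonal, a contradiction.
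\end{proof}

\section{An enriched counterexample}\label{seccounter}

We now show that neither \ref{thmsig} nor \ref{thmcolim} extends to arbitrary bases. Our base is a large analogue of Lawvere's $[0,\infty]$, and $\C$ will be the Cauchy completion of $\J$ in the sense of \cite{LawMet}. To make a countable $\J$ suffice, we use the collapsing construction from Solovay's proof of the Gaifman--Hales theorem \cite{Solovay}.

\begin{para}[\textbf{The base}]
Let $Q$ be the well-ordered set of ordinals $\leq\Omega$. Let $\oplus$ be the natural (Hessenberg) sum on ordinals $<\Omega$, extended by making $\Omega$ absorbing. Then $Q$ is an ordered commutative monoid. Writing $y\ominus x$ for the least $z$ with $y\leq x\oplus z$, we have
\begin{equation}\label{residual}
y\ominus x\leq z\iff y\leq x\oplus z.
\end{equation}

Give $Q^{\mathbb N}$ the product of the discrete topologies. Let $\Lambda$ consist of the locally constant $Q$-valued functions on dense open subsets of $Q^{\mathbb N}$, two functions being identified when they agree on a dense open set. Define $\leq$, $\oplus$ and $\ominus$ pointwise on dense open sets, so that \eqref{residual} holds in $\Lambda$. We regard elements of $Q$ as constant functions, and write $a_n\in\Lambda$ for the $n$th coordinate function.

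The poset $\Lambda$ is a complete lattice. Indeed, let $(f_i)$ be a nonempty family. Each nonempty open set $U$ contains a nonempty open set on which some $f_i$ is constant, with the least value attained on $U$ by any member of the family. A maximal disjoint collection of such sets has dense union, and the chosen values define $\inf_if_i$. By \eqref{residual}, each $f\oplus(-)$ preserves infima.

Write $f\sim g$ if $f\leq g\oplus\gamma$ and $g\leq f\oplus\gamma$ for some ordinal $\gamma<\Omega$, and put
\[\V=\{(f,g)\in\Lambda^2\mid f\sim g\}.\]
This subset is closed under $\oplus$ and $\ominus$, as one sees by adding the ordinals $\gamma$. It is closed under small infima and suprema, because a small family of ordinals $<\Omega$ is bounded. So $\V$, with an arrow $u\to v$ exactly when $u\geq v$, is a complete and cocomplete symmetric monoidal closed category. Its tensor product is $\oplus$, its unit is $0$, and its internal hom is $[u,v]=v\ominus u$. For $f\in\Lambda$ we write $\bar f=(f,f)\in\V$. \qed
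\end{para}

\begin{para}[\textbf{The arities}]
Let $\C=\V^\op\times\V^\op$, which is a cocomplete $\V$-category. Its objects are pairs $x=(x_1,x_2)$ of elements of $\V$. The hom-object $\C(x,y)$ is the least $t\in\V$ with $x\leq y\oplus t$, where $t$ is added to both components. There is thus an arrow $x\to y$ exactly when $x\leq y$.

A $\V$-endofunctor of $\C$ is a monotone map $H$ with $H(y\oplus t)\leq Hy\oplus t$. It is a $\V$-monad when it is inflationary and idempotent. Morphisms of $\V$-endofunctors and of $\V$-monads are pointwise inequalities.

Let $\J$ be the closure of the objects $(\bar a_m,\bar a_n)$, with $m,n\in\mathbb N$, under finite coproducts. It has countably many objects. \qed
\end{para}

\begin{lem}\label{cauchy}
$\J$ is an eleutheric subcategory of arities in $\C$, and every $\V$-endofunctor of $\C$ is $\J$-ary.
\end{lem}

\begin{proof}
Let $f_1,f_2\in\Lambda$. Every nonempty open set contains a nonempty basic open set on which both functions are constant. That set constrains only finitely many coordinates, so it contains a nonempty open set on which $f_1=a_m$ and $f_2=a_n$ for some $m,n$. Applying this in each of the two components of $\V\subseteq\Lambda^2$, we find that
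\begin{equation}\label{dense}
\inf_{J\in\J}\ \C(x,J)\oplus\C(J,x)=0\qquad(x\in\ob\C).
\end{equation}

Let $D:\J\to\C$ be a $\V$-functor and $c=Nx*D$, so that $\C(c,y)=\sup_K\bigl(\C(DK,y)\ominus\C(K,x)\bigr)$. Taking $y=c$ and $y=DJ$ gives
\[\C(DJ,c)\leq\C(J,x),\qquad\C(c,DJ)\leq\C(x,J).\]
For $D=j$, these inequalities and \eqref{dense} give $\C(c,x)=\C(x,c)=0$, so $\J$ is dense. For general $D$ and any $\V$-functor $F:\C\to\V$, they give
\[Fc\ \leq\ \inf_J\bigl(FDJ\oplus\C(J,x)\bigr)\ \leq\ \inf_J\bigl(Fc\oplus\C(x,J)\oplus\C(J,x)\bigr)\ =\ Fc.\]
The second expression is $Nx*FD$, so $F$ preserves $\Phi_{\J}$-colimits. Taking $F=\C(J,-)$ proves eleuthericity. Taking $F=\C(J,H-)$ shows that $NH$ preserves $\Phi_{\J}$-colimits, and then so does $H$, because $N$ reflects colimits.
\end{proof}

\begin{theo}\label{thmcounter}
For the countable eleutheric subcategory of arities $\J\hookrightarrow\C$ above, there is a $\J$-signature $\Sigma$ that has no initial algebra, and such that neither $\Sigma$ nor $H_\Sigma$ has a free $\V$-monad. There are also two $\J$-ary $\V$-monads with no coproduct. Thus \textnormal{1(a), 1(b), 1(c)} and \textnormal{2(a)} all fail.
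\end{theo}

\begin{proof}
Let $a\in\Lambda$ equal $a_0$ where $a_0<\Omega$, and $0$ elsewhere. Define $h:\V\to\V$ and a $\V$-endofunctor $H$ of $\C$ by
\[h(v)=\min\bigl(v\oplus(1,0),\ \bar a\bigr),\qquad H(x_1,x_2)=(x_2,h(x_1)).\]
For $v=(f,g)$ we have $h(v)\leq v$ if and only if $f\geq a$.

There is no least such $v$. Indeed, $(a,a\ominus\delta)$ is such an element of $\V$ for each $\delta<\Omega$. A least one $(f,g)$ would therefore have $g\leq a\ominus\delta$ for all $\delta$, and considering the open sets on which $a=\delta$ shows that $g=0$. Since $f\sim g$, we would get $a\leq f\leq\gamma$ for some $\gamma<\Omega$, which is false.

An $H$-algebra is an object $x$ with $h(x_1)\leq x_2\leq x_1$. In particular, $(v,v)$ is one whenever $h(v)\leq v$. So the first component of an initial $H$-algebra would be a least $v$ as above, and $H$ has no initial algebra.

Next, there is no least $\V$-monad above $H$. For each $H$-algebra $x$, the map $S_x(y)=x\oplus\C(y,x)$ is a $\V$-monad with $S_x(0)=x$. It lies above $H$, since $Hy\leq Hx\oplus\C(y,x)\leq S_x(y)$. If $T$ were the least $\V$-monad above $H$, then $T0$ would be an $H$-algebra with $T0\leq S_x(0)=x$ for every $H$-algebra $x$. We have just seen that this is impossible.

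Let $\Sigma$ be the signature underlying $H$. By \ref{cauchy}, a $\V$-endofunctor lies above $H$ as soon as it does so on $\J$. Hence $H_\Sigma=H$, and the assertions about $\Sigma$ follow.

Finally, consider the $\V$-monads
\[T_1(x)=\bigl(x_1,\max(x_2,h(x_1))\bigr),\qquad T_2(x)=\bigl(\max(x_1,x_2),x_2\bigr).\]
A $\V$-monad lies above both of them if and only if it lies above $H$. So they have no coproduct in $\Mnd(\C)$, which equals $\Mnd_{\J}(\C)$ by \ref{cauchy}.
\end{proof}

\begin{rmk}
Since $\V_0$ and $\C_0$ are posets, $(\mathsf{All},\mathsf{Iso})$ is a proper enriched factorization system on both $\V$ and $\C$, and with respect to it every $\V$-functor is $\aleph_0$-bounded. The same example therefore shows that the existence of large cointersections cannot be omitted from \ref{thmbounded}. \qed
\end{rmk}

\section{Summary of main results}\label{summary}

We collect our results, with the six statements labelled as in \ref{six}.

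\begin{theo}
Let $\J$ be a small subcategory of arities in a cocomplete $\V$-category $\C$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\V=\Set$ and $\J$ is eleutheric, then \textnormal{1(b), 2(a)} and \textnormal{2(b)} hold (see \ref{thmsig}).
\item If moreover $\J$ is closed under binary coproducts and $\C$ has small dominions, for instance if $\C$ has a small cogenerating set, then all of \textnormal{1(a)--(c)} and \textnormal{2(a)--(c)} hold (see \ref{thmcolim}). If there are no measurable cardinals, these hypotheses do not imply boundedness (see \ref{thmexample}).
\item If $\V$ is a closed factegory, $\C$ is a cocomplete $\V$-factegory and $\J$ is bounded, then \textnormal{1(a)--(c)} hold. If $\J$ is also eleutheric, so do \textnormal{2(a)--(c)} (see \ref{thmbounded}).
\item For general $\V$, eleuthericity implies none of \textnormal{1(a), 1(b), 1(c)} and \textnormal{2(a)}, even when $\J$ is countable and closed under finite coproducts and $\C_0$ is a poset (see \ref{thmcounter}). \qed
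\end{enumerate}
\end{theo}

\begin{rmk}
One case is not settled by these results. For $\V=\Set$, we do not know whether 1(a), 1(c) and 2(c) can be proved, without large cardinal axioms, for every small eleutheric subcategory of arities in a cocomplete category. \qed
\end{rmk}

\end{document}
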